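\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Weak continuity of the $\sigma_k$-Yamabe measure]{Weak continuity of the $\sigma_k$-Yamabe measure: a short proof and the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 28A33, 53C18}
\keywords{$\sigma_k$-Yamabe operator, Hessian measure, weak continuity}

\begin{document}

\begin{abstract}
Ma and Wu stated that the $\sigma_k$-Yamabe measure is weakly continuous under convergence in measure for all $1\le k\le n$. We give a short proof for $k>\frac n2$, based on one first variation formula. For every $1\le k\le\frac n2$ we show that the statement is false, even for smooth functions. In that range we still construct the measure on the whole class, and we prove weak continuity under either of two additional hypotheses.
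\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a domain, $n\ge3$, and let $1\le k\le n$. The Schouten tensor of a conformally flat metric $u^{-2}|dx|^2$ on $\Omega$, viewed as a $(1,1)$-tensor, is the matrix
\begin{equation}
A(u)=uD^2u-\tfrac12|\nabla u|^2I .
\end{equation}
For a symmetric matrix $N$, let $\sigma_j(N)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Put $S_j(u):=\sigma_j(A(u))$. Then $S_k$ is the $\sigma_k$-Yamabe operator, whose study goes back to Viaclovsky \cite{V} and Chang--Gursky--Yang \cite{CGY}.

Trudinger--Wang \cite{TW1,TW2} extended $\sigma_k(D^2u)$, as a measure, to nonsmooth $k$-convex functions, and showed that this measure is weakly continuous under convergence in measure. Dai--Wang--Zhou \cite{DWZ} developed a similar theory for curvature operators. The corresponding question for $S_k$ was taken up by Ma--Wu \cite{MW}, who work with the classes
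\begin{align*}
\Gamma_k&:=\{N=N^{T}:\ \sigma_j(N)\ge0\text{ for }1\le j\le k\},\\
\tilde\Phi^k(\Omega)&:=\{u\in C^2(\Omega):\ u>0,\ A(u)\in\Gamma_k\},\\
\Phi^k(\Omega)&:=\{u\in L^1_{loc}(\Omega):\ u>0\text{ a.e., }u\text{ is an $L^1_{loc}$ limit of functions in }\tilde\Phi^k(\Omega)\}.
\end{align*}
Their main result, \cite[Theorem 1.1]{MW}, is the following statement without the restriction $k>\frac n2$. Weak convergence is tested against $C_c(\Omega)$.

\begin{theorem}\label{main}
Let $\frac n2<k\le n$. One can assign to each $u\in\Phi^k(\Omega)$ a nonnegative Radon measure $\mu_k[u]$ on $\Omega$ with these properties.
\begin{itemize}
\item[(i)] If $u\in C^2(\Omega)$, then $\mu_k[u]=S_k(u)\,dx$.
\item[(ii)] If $u^{(m)},u\in\Phi^k(\Omega)$ and $u^{(m)}\to u$ locally in measure, then $\mu_k[u^{(m)}]\to\mu_k[u]$ weakly.
\end{itemize}
\end{theorem}

We deduce it from a Lipschitz estimate that holds for every $k$.

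\begin{theorem}\label{lip}
Let $1\le k\le n$ and $\phi\in C_c^\infty(\Omega)$. If $u,v\in\tilde\Phi^k(\Omega)$ and $u,v\le M$, then
\begin{equation}
\Big|\int\phi\,S_k(u)-\int\phi\,S_k(v)\Big|\le C(n,k,\phi,\Omega)\,M^{2k-1}\sup_\Omega|u-v| .
\end{equation}
\end{theorem}

The proof in \cite{MW} constructs combinations $\sum_l b_l(\alpha)u^\alpha|\nabla u|^{2l}S_{k-l}(u)$ that are exact divergences. It proves a monotonicity formula for them, runs a barrier argument, and recovers $S_k$ by varying $\alpha$. It also uses the H\"older and integral estimates of \cite{TW1,TW2}. Our observation is that no exact divergence is needed. The first variation of $\int\phi\,S_k(u)$ itself is bounded pointwise in terms of $\sigma_k(D^2u)$ and $\sigma_{k-1}(D^2u)$, and these have locally bounded mass. Beyond classical properties of $\sigma_j$, we use only the mean value inequality and Morrey's inequality.

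We do not prove the statement of \cite{MW} for the remaining values of $k$, because it is false for all of them.

\begin{theorem}\label{counter}
Let $1\le k\le\frac n2$ and let $\Omega$ be any domain. There are $u^{(m)},u\in\tilde\Phi^k(\Omega)\cap C^\infty(\Omega)$, locally bounded above and below by positive constants independent of $m$, such that $u^{(m)}\to u$ in $L^1_{loc}(\Omega)$ but $S_k(u^{(m)})\,dx$ does not converge weakly to $S_k(u)\,dx$. Hence no assignment $u\mapsto\mu_k[u]$ satisfies both {\rm(i)} and {\rm(ii)}.
\end{theorem}

The example is a round metric perturbed by a periodic array of thin wells. The scaling is borrowed from the ``strange term'' of Cioranescu--Murat \cite{CM} in homogenization. A different question about convergence in measure, namely whether lower bounds on scalar curvature persist, is studied by Mazurowski--Yao \cite{MY}.

For $k\le\frac n2$ the existence of the measure and property (i) survive. Property (ii) survives if downward wells are excluded, or if the sequence lies in the next cone. Here $u_\varepsilon$ denotes the usual radial mollification of $u$.

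\begin{theorem}\label{repair}
Let $1\le k\le n$. For every $u\in\Phi^k(\Omega)$, the measures $S_k(u_\varepsilon)\,dx$ converge weakly, as $\varepsilon\to0$, to a nonnegative Radon measure $\mu_k[u]$ satisfying {\rm(i)}. Suppose that $u^{(m)},u\in\Phi^k(\Omega)$ and $u^{(m)}\to u$ locally in measure. Then $\mu_k[u^{(m)}]\to\mu_k[u]$ weakly in each of the following cases:
\begin{itemize}
\item[(a)] $(u-u^{(m)})^+\to0$ in $L^\infty_{loc}(\Omega)$;
\item[(b)] $k<n$ and $u^{(m)}\in\Phi^{k+1}(\Omega)$ for all $m$.
\end{itemize}
\end{theorem}

Case (a) contains locally uniform convergence, which is the subject of \cite[Section 4]{MW}. It also contains decreasing convergence, in analogy with the theorem of Bedford--Taylor \cite{BT} for the complex Monge--Amp\`ere operator.

The paper is arranged as follows. Section 2 collects elementary properties of $S_k$. Section 3 contains the first variation formula and the proof of Theorem \ref{lip}. Section 4 completes the proof of Theorem \ref{main}. Sections 5 and 6, which are not needed for that proof, establish Theorems \ref{counter} and \ref{repair}. No result of \cite{MW} or of the theory of Hessian measures is assumed.

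\section{Elementary properties of the $\sigma_k$-Yamabe operator}

In this section we fix notation and prove four short lemmas. Write $N:N'=\sum_{p,q}N_{pq}N'_{pq}$, and let $T_{j-1}(N)=(\partial\sigma_j/\partial N_{pq})$ be the Newton tensor. We use the classical identities (see Reilly \cite{R})
\begin{equation}\label{newton}
T_{j-1}:N=j\sigma_j,\qquad \tr T_{j-1}=(n-j+1)\sigma_{j-1},\qquad T_{j-1}N=\sigma_jI-T_j,
\end{equation}
and, for every smooth function $u$,
\begin{equation}\label{reilly}
\dv T_{j-1}(D^2u)=0 .
\end{equation}
We also use the basic facts about G\aa rding's cone \cite{Ga,CNS}. The set $\Gamma_k$ is a closed convex cone containing the nonnegative matrices. For $N,N'\in\Gamma_k$ and $1\le j\le k$,
\begin{equation}\label{garding}
T_{j-1}(N)\ge0,\qquad \sigma_j(N+N')\ge\sigma_j(N).
\end{equation}
In particular $|T_{j-1}(N)|\le\tr T_{j-1}(N)\le n\sigma_{j-1}(N)$.

Each integral identity that we derive by parts contains, in its final form, derivatives of order at most two, and it requires no cone condition. We may therefore derive it for smooth functions and extend it to $C^2$ functions by approximation.

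For a positive $C^2$ function $u$, define
\[
h(u):=\frac{|\nabla u|^2}{2u},\qquad W(u):=\frac{A(u)}u=D^2u-h(u)I .
\]
The convexity in the first lemma is known; see Li--Nguyen--Wang \cite{LNW}.

\begin{lemma}\label{convex}
For positive $u,v\in C^2(\Omega)$, the matrix $W(u+v)-W(u)-W(v)$ is a nonnegative multiple of $I$. In particular $\tilde\Phi^k(\Omega)$ is a convex cone. If $u\in\Phi^k(\Omega)$ and $\Omega'\Subset\Omega$, then $u_\varepsilon\in\tilde\Phi^k(\Omega')$ for $\varepsilon<\operatorname{dist}(\Omega',\partial\Omega)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{convex}]
The function $(s,\xi)\mapsto|\xi|^2/(2s)$ is convex and homogeneous of degree one on $\{s>0\}$. So $h(u+v)\le h(u)+h(v)$, which gives the first two claims. For $u\in\tilde\Phi^k(\Omega)$, Jensen's inequality gives $h(u_\varepsilon)\le h(u)_\varepsilon$, whence
\[
W(u_\varepsilon)=W(u)_\varepsilon+\big(h(u)_\varepsilon-h(u_\varepsilon)\big)I\in\Gamma_k .
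\]
This extends to $u\in\Phi^k(\Omega)$, because $u_\varepsilon>0$ and, for fixed $\varepsilon$, mollification turns $L^1_{loc}$ convergence into $C^2$ convergence on $\Omega'$.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.3]{MW}.

\begin{lemma}\label{point}
Let $N\in\Gamma_k$, $s\ge0$ and $1\le j\le k$. Then
\begin{equation}\label{alg}
\sigma_j(N)\le\sigma_j(N+sI),\qquad s\,\sigma_{j-1}(N+sI)\le j\,\sigma_j(N+sI).
\end{equation}
Consequently every $u\in\tilde\Phi^k(\Omega)$ satisfies $D^2u\in\Gamma_k$ and
\begin{equation}\label{pw}
0\le S_j(u)\le u^j\sigma_j(D^2u),\qquad |\nabla u|^2\sigma_{j-1}(D^2u)\le2j\,u\,\sigma_j(D^2u).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{point}]
The polynomial $P(s)=\sigma_j(N+sI)$ has degree $j$, and $P'(s)=(n-j+1)\sigma_{j-1}(N+sI)$ by \eqref{newton}. Differentiating repeatedly shows that its coefficients are nonnegative. Hence $P(0)\le P(s)$ and $sP'(s)\le jP(s)$, which gives \eqref{alg}. For the rest, take $N=W(u)$ and $s=h(u)$.
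\end{proof}

The mass bound comes from the argument of Chern--Levine--Nirenberg \cite{CLN}; compare \cite{TW1}.

\begin{lemma}\label{mass}
If $u\in\tilde\Phi^k(\Omega)$, $u\le M$, and $K\subset\Omega$ is compact, then
\[
\int_K\sigma_j(D^2u)\le C(n,K,\Omega)\,M^j\qquad(0\le j\le k).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mass}]
The case $j=0$ is trivial. Take $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $K$. By \eqref{newton}--\eqref{garding},
\[
j\int\eta\,\sigma_j(D^2u)=\int u\,T_{j-1}(D^2u):D^2\eta\le CM\int_{\supp\eta}\sigma_{j-1}(D^2u),
\]
and the claim follows by induction on $j$.
\end{proof}

The local upper bound follows from superharmonicity, with no need for Moser iteration.

\begin{lemma}\label{bound}
If $u^{(m)},u\in\Phi^k(\Omega)$ and $u^{(m)}\to u$ locally in measure, then $u$ and the $u^{(m)}$ are bounded in $L^\infty_{loc}(\Omega)$, uniformly in $m$. Hence $u^{(m)}\to u$ in $L^p_{loc}(\Omega)$ for all $p<\infty$.
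\end{lemma}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $\beta=\frac{n-2}2$ and $B_{3r}(y)\Subset\Omega$. For $v\in\tilde\Phi^k(\Omega)$ we have $\Delta(v^{-\beta})=-\beta v^{-\beta-2}S_1(v)\le0$. The mean value inequality on $B_{2r}(x)\supset B_r(y)$ gives
\[
v(x)^{-\beta}\ge\frac1{2^n|B_r|}\int_{B_r(y)}v^{-\beta}\qquad\text{for }x\in B_r(y).
\]
By Fatou's lemma this holds for a.e.\ $x\in B_r(y)$ when $v\in\Phi^k(\Omega)$. Convergence in measure provides a number $L$ such that each $u^{(m)}$ is at most $L$ on at least half of $B_r(y)$. Therefore $u^{(m)}\le2^{(n+1)/\beta}L$ a.e.\ in $B_r(y)$, and the same bound passes to $u$.
\end{proof}

\section{First variation formula}

In this section we prove Theorem \ref{lip}. For a positive function $w$, write
\[
T:=T_{k-1}(A(w)),\qquad \tau:=\tr T=(n-k+1)S_{k-1}(w).
\]
We start from a known identity (Viaclovsky \cite{V}, Gonz\'alez \cite{Go}), and include a proof.

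\begin{lemma}\label{div}
If $w>0$ is smooth, then $w\dv T=nT\nabla w-\tau\nabla w$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{div}]
For $k=1$ both sides vanish. Let $k\ge2$, $h=h(w)$ and $W=W(w)$, and note that $w\nabla h=W\nabla w$. For constant $s$ the matrix $D^2w-sI$ is a Hessian, so $T_{k-1}(D^2w-sI)$ is divergence free. Differentiating $\partial_s\sigma_k(N+sI)=(n-k+1)\sigma_{k-1}(N+sI)$ in $N$ gives $\partial_sT_{k-1}(N+sI)=(n-k+1)T_{k-2}(N+sI)$. By the chain rule and \eqref{newton},
\begin{align*}
w\dv T_{k-1}(W)&=-(n-k+1)\,T_{k-2}(W)\,W\nabla w\\
&=(n-k+1)\big(T_{k-1}(W)-\sigma_{k-1}(W)I\big)\nabla w .
\end{align*}
Since $T=w^{k-1}T_{k-1}(W)$, the lemma follows.
\end{proof}

\begin{lemma}\label{var}
Let $\phi\in C_c^\infty(\Omega)$. For positive $w\in C^2(\Omega)$, put $X:=w\nabla\phi+(n+1)\phi\nabla w$ and
\begin{equation}\label{E}
E(w):=\phi\,T:D^2w+T:DX+w^{-1}(nT\nabla w-\tau\nabla w)\cdot X .
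\end{equation}
Then $E(w)$ vanishes outside $\supp\phi$, and for every $f\in C^2(\Omega)$,
\begin{equation}\label{firstvar}
\frac d{dt}\Big|_{t=0}\int\phi\,S_k(w+tf)=\int f\,E(w).
\end{equation}
If $w\in\tilde\Phi^k(\Omega)$, then
\begin{equation}\label{Ebound}
|E(w)|\le C(n)\|\phi\|_{C^2}\big(w^{k-1}\sigma_k(D^2w)+w^k\sigma_{k-1}(D^2w)\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{var}]
The left side of \eqref{firstvar} equals
\begin{multline*}
\int\phi\,\big(f\,T:D^2w+w\,T:D^2f-\tau\nabla w\cdot\nabla f\big)\\
=\int f\phi\,T:D^2w-\int\big[\dv(\phi wT)+\phi\tau\nabla w\big]\cdot\nabla f .
\end{multline*}
By Lemma \ref{div} the square bracket is $TX$. Integrate by parts once more and use $\dv(TX)=T:DX+(\dv T)\cdot X$ with Lemma \ref{div}. This gives \eqref{firstvar}.

Now let $w\in\tilde\Phi^k(\Omega)$, so that $|T|\le\tau$. We have
\[
|DX-(n+1)\phi D^2w|+|X|\le C\|\phi\|_{C^2}(w+|\nabla w|),
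\]
and, by \eqref{newton}, $w\,T:D^2w=kS_k(w)+\frac12\tau|\nabla w|^2$. Inserting these into \eqref{E}, we get
\[
|E(w)|\le C\|\phi\|_{C^2}\,w^{-1}\Big(S_k(w)+(w^2+|\nabla w|^2)S_{k-1}(w)\Big).
\]
Then \eqref{Ebound} follows from \eqref{pw}.
\end{proof}

As in \cite{TW2} and \cite{MW}, we now integrate along a segment.

\begin{proof}[Proof of Theorem \ref{lip}]
For $0\le t\le1$, the function $w_t=(1-t)v+tu$ is at most $M$ and lies in $\tilde\Phi^k(\Omega)$ by Lemma \ref{convex}. By \eqref{firstvar},
\begin{equation}\label{segment}
\int\phi\,S_k(u)-\int\phi\,S_k(v)=\int_0^1\!\!\int(u-v)\,E(w_t)\,dx\,dt .
\end{equation}
By \eqref{Ebound} and Lemma \ref{mass}, $\int|E(w_t)|\,dx\le CM^{2k-1}$.
\end{proof}

\section{Weak continuity for $n<2k$}

In this section we finish the proof of Theorem \ref{main}. Recall that a nonnegative linear functional on $C_c^\infty(\Omega)$ is given by a Radon measure. Weak convergence of nonnegative Radon measures may be tested on $C_c^\infty(\Omega)$.

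\begin{proof}[Proof of Theorem \ref{main}]
Let $u^{(m)},u\in\Phi^k(\Omega)$ with $u^{(m)}\to u$ locally in measure. A constant sequence is allowed, so $u$ is arbitrary.

\emph{Step 1: the convergence is locally uniform.} Iterating the second inequality in \eqref{pw} gives
\[
|\nabla v|^{2k}\le2^kk!\,v^k\sigma_k(D^2v)\qquad\text{for }v\in\tilde\Phi^k .
\]
So, by Lemmas \ref{convex}, \ref{mass} and \ref{bound}, the functions $u_\varepsilon$ and $u^{(m)}_\varepsilon$ are bounded in $W^{1,2k}(\Omega')$ for each $\Omega'\Subset\Omega$, uniformly in $m$ and in small $\varepsilon$. Since $2k>n$, Morrey's inequality shows that $u$ and the $u^{(m)}$ have representatives that are locally H\"older continuous, uniformly in $m$. Hence $u_\varepsilon\to u$ locally uniformly, and $u^{(m)}\to u$ locally uniformly by the Arzel\`a--Ascoli theorem.

\emph{Step 2: passage to the limit.} Let $\phi\in C_c^\infty(\Omega)$ and $\supp\phi\subset\Omega'\Subset\Omega$. By Theorem \ref{lip} on $\Omega'$, the limit
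\[
\int\phi\,d\mu_k[u]:=\lim_{\varepsilon\to0}\int\phi\,S_k(u_\varepsilon)
\]
exists. It is linear and nonnegative in $\phi$, so it defines a Radon measure. If $u\in C^2(\Omega)$, then $u_\varepsilon\to u$ in $C^2_{loc}$, which gives (i). Finally, apply Theorem \ref{lip} to $u^{(m)}_\varepsilon$ and $u_\varepsilon$, and let $\varepsilon\to0$:
\[
\Big|\int\phi\,d\mu_k[u^{(m)}]-\int\phi\,d\mu_k[u]\Big|\le C\sup_{\Omega'}|u^{(m)}-u| .
\]
Here $C$ is independent of $m$, and the right side tends to $0$ by Step 1. This is (ii).
\end{proof}

\section{Counterexample for $n\ge2k$}

In this section $1\le k\le\frac n2$. We first construct a single well, and then repeat it periodically.

\begin{lemma}\label{well}
There are constants $\Lambda,c>0$ and, for all small $a>0$, functions $V_a\in C^\infty(\mathbb R^n)$ such that $0<V_a\le1$, $V_a=1$ outside $B_{3/4}$, and
\begin{equation}\label{well1}
W(V_a)+\Lambda aI\in\Gamma_k .
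\end{equation}
Moreover, as $a\to0$,
\begin{equation}\label{well2}
\int|V_a-1|\to0,\qquad a^{-k}\int S_k(V_a)\to-c .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{well}]
Put $\theta=\frac{n-2k}k\ge0$ and $r=|x|$. Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[\frac34,\infty)$.

\emph{Step 1: a radial function with small $S_k$.} For a positive radial function $g$, write $p=rg'/g$ and $q=p(1-\frac p2)$. The matrix $A(g)$ has the eigenvalue $(g/r)^2q$ with multiplicity $n-1$, and the radial eigenvalue $(g/r)^2(rp'-q)$; compare \cite{CHY}. Therefore
\begin{equation}\label{radial}
S_j(g)=\binom{n-1}{j-1}\Big(\frac gr\Big)^{2j}q^{j-1}\Big(rp'+\frac{n-2j}j\,q\Big).
\end{equation}
The function $p_0(r)=2a/(a+r^\theta)$ solves $rp_0'+\theta p_0(1-\frac{p_0}2)=0$. It corresponds to a known radial solution of $S_k=0$, which is the Schwarzschild metric when $k=1$. We make this solution constant near the origin. For $0<a\le\frac14$, set
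\[
\delta=a^{1/a}<\tfrac12,\qquad p(r)=\zeta(r/\delta)\,p_0(r),\qquad g(r)=\exp\Big(-\int_r^1p(s)\,\frac{ds}s\Big).
\]
Then $g$ is smooth on $\bar B_1$, nondecreasing in $r$, and $0<g\le1$. Since $0\le p\le p_0\le2$, we have $0\le q\le\frac12$. Moreover
\[
rp'+\theta q=\frac r\delta\,\zeta'\Big(\frac r\delta\Big)p_0+\frac\theta2\,p\,(p_0-p).
\]
This quantity is nonnegative, is bounded independently of $a$, and vanishes unless $\frac\delta2\le r\le\delta$. As $\frac{n-2j}j\ge\theta$ for $j\le k$, formula \eqref{radial} gives $A(g)\in\Gamma_k$. On $[\delta,1]$ we have $p=p_0\ge a$, so $g(\delta)\le\delta^a=a$. Using \eqref{radial} again, and $n\ge2k$,
\begin{equation}\label{core}
0\le\int_{B_{1/2}}S_k(g)\le C\,g(\delta)^{2k}\delta^{n-2k}\le Ca^{2k}.
\end{equation}

\emph{Step 2: cutting off.} Define $V_a=1-(1-\zeta(r))(1-g)$ in $B_1$, and $V_a=1$ elsewhere. Thus $V_a=g$ in $B_{1/2}$. Since $p\le2ar^{-\theta}$, we have $V_a(x)\to1$ for each $x\ne0$. This gives the first limit in \eqref{well2}.

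On the annulus $R=\{\frac12\le r\le1\}$ we have $p/a=p_0/a\to2r^{-\theta}$ smoothly. Hence
\[
\frac{V_a-1}a\longrightarrow Z:=-(1-\zeta(r))\int_r^12s^{-\theta-1}\,ds\qquad\text{in }C^2(R).
\]
So both $a^{-1}W(V_a)$ and $a^{-1}A(V_a)$ tend to $D^2Z$ uniformly on $R$. In particular \eqref{well1} holds on $R$ for a fixed large $\Lambda$. It holds off $R$ as well, because $W(V_a)\in\Gamma_k$ there.

For the radial function $Z$,
\[
\sigma_k(D^2Z)=\frac1k\binom{n-1}{k-1}r^{1-n}\big(r^{n-k}(Z')^k\big)' .
\]
Since $k(\theta+1)=n-k$, the quantity $r^{n-k}(Z')^k$ equals $2^k$ at $r=\frac12$. It vanishes at $r=1$. Therefore
\[
a^{-k}\int_RS_k(V_a)\longrightarrow\int_R\sigma_k(D^2Z)=-2^k\binom nk|B_1|=:-c .
\]
Together with \eqref{core}, this gives the second limit in \eqref{well2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a closed cube $Q\subset\Omega$. For large $m$, divide it into $m^n$ equal cubes with centres $x_i$, and call their side length $2\varepsilon$. Put $a=\varepsilon^2$. Define $v_m(x)=V_a((x-x_i)/\varepsilon)$ on the $i$-th cube, and $v_m=1$ outside $Q$. Then $v_m$ is smooth and $0<v_m\le1$. The rescaling multiplies $A$ and $W$ by $a^{-1}$. So Lemma \ref{well} gives $v_m\to1$ in $L^1(Q)$, $W(v_m)+\Lambda I\in\Gamma_k$, and
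\begin{equation}\label{defect}
\int_QS_k(v_m)=2^{-n}|Q|\,a^{-k}\int S_k(V_a)\longrightarrow-2^{-n}|Q|\,c\ne0 .
\end{equation}

Let $\rho=1+|x|^2$, so that $W(t\rho)=(2t/\rho)I$ for $t>0$. Put $t_0=\frac\Lambda2\max_Q\rho$. By Lemma \ref{convex}, for every $t\ge t_0$ the functions $v_m+t\rho$ and $1+t\rho$ lie in $\tilde\Phi^k(\mathbb R^n)$.

Choose $\phi\in C_c^\infty(\Omega)$ with $\phi=1$ on $Q$, and consider
\[
P_m(t):=\int\phi\,\big[S_k(v_m+t\rho)-S_k(1+t\rho)\big].
\]
This is a polynomial in $t$ of degree at most $2k$. By Lagrange interpolation, $P_m(0)$ is a linear combination of $P_m(t_0),P_m(t_0+1),\dots,P_m(t_0+2k)$, with coefficients independent of $m$. But $P_m(0)=\int_QS_k(v_m)$ does not tend to $0$, by \eqref{defect}. Hence $P_m(t)\not\to0$ for some $t\in\{t_0,\dots,t_0+2k\}$. For this $t$, the functions $u^{(m)}=v_m+t\rho$ and $u=1+t\rho$ have all the stated properties.
\end{proof}

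The gap in \cite[Section 6]{MW} is the following. Densities such as $w^{\alpha-1}|\nabla w|^{2l+2}S_{k-l-1}(w)$ are integrated there over the set where two members of the sequence differ by more than $\varepsilon$, and the result is treated as small. That set has small measure. However, the densities are only shown to be bounded in $L^1$, which does not prevent them from concentrating on it.

\section{Weak continuity for $n\ge2k$ under additional hypotheses}

In this section we prove Theorem \ref{repair}; the arguments work for every $k$. The first lemma writes $\int\phi\,S_k(u)$ as a difference of two increasing functionals of $u$. It does so by localizing the usual Hessian energies $\int u\,\sigma_j(D^2u)$.

\begin{lemma}\label{mono}
Let $\phi\in C_c^\infty(\Omega)$ and $M>0$. There are $\eta_0,\dots,\eta_k\in C_c^\infty(\Omega)$ and positive constants $c_0,\dots,c_k,C$ such that the functionals
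\[
F_\pm(u):=\sum_{j=0}^kc_j\int\eta_j^2\,u\,\sigma_j(D^2u)\ \pm\int\phi\,S_k(u)
\]
satisfy, for all $u,v\in\tilde\Phi^k(\Omega)$ with $u,v\le M$,
\begin{equation}\label{oneside}
F_\pm(u)\le F_\pm(v)+C\sup_\Omega(u-v)^+ .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mono}]
Choose cutoffs $0\le\eta_j\le1$ with $\eta_k=1$ on $\supp\phi$ and $\eta_{j-1}=1$ on $\supp\eta_j$. Let $w\in\tilde\Phi^k(\Omega)$ with $w\le M$. In this proof $\sigma_j$ and $T_{j-1}$ are evaluated at $D^2w$. By \eqref{newton} and \eqref{reilly}, the first variation of $\int\eta_j^2w\sigma_j$ in the direction $f$ is $\int fG_j$, where $G_0=\eta_0^2$ and, for $j\ge1$,
\[
G_j=(j+1)\eta_j^2\sigma_j+4\eta_j\,T_{j-1}\nabla\eta_j\cdot\nabla w+w\,T_{j-1}:D^2(\eta_j^2).
\]
The last two terms are supported in $\supp\eta_j$ and bounded by $C(\eta_j|\nabla w|+1)\sigma_{j-1}$. By \eqref{pw}, $|\nabla w|^2\sigma_{j-1}\le2jM\sigma_j$. Young's inequality and \eqref{Ebound} therefore give a constant $C_1$, independent of $w$, with
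\[
|G_j-(j+1)\eta_j^2\sigma_j|\le\eta_j^2\sigma_j+C_1\eta_{j-1}^2\sigma_{j-1},\qquad
|E(w)|\le C_1\sum_{j=0}^k\eta_j^2\sigma_j .
\]
Set $c_k=C_1$ and $c_{j-1}=C_1(c_j+1)$. Then $\sum_jc_jG_j\ge C_1\sum_j\eta_j^2\sigma_j$. So the densities $G_\pm(w):=\sum_jc_jG_j\pm E(w)$ are nonnegative, and $\int G_\pm(w)\le C$ by Lemma \ref{mass}. With $w_t=(1-t)v+tu$ we conclude that
\[
F_\pm(u)-F_\pm(v)=\int_0^1\!\!\int(u-v)\,G_\pm(w_t)\,dx\,dt\le C\sup_\Omega(u-v)^+ .\qedhere
\]
\end{proof}

In the next cone, the supremum norm in Theorem \ref{lip} can be replaced by an integral norm.

\begin{lemma}\label{next}
Let $k<n$, let $\Omega$ be bounded, and let $\phi\in C_c^\infty(\Omega)$. If $u,v\in\tilde\Phi^{k+1}(\Omega)$ and $u,v\le M$, then
\[
\Big|\int\phi\,S_k(u)-\int\phi\,S_k(v)\Big|\le C(n,k,\phi,\Omega,M)\,\|u-v\|_{L^2(\Omega)}^{2^{-k}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{next}]
Put $f=u-v$, $z=u+v$ and $s=h(u)+h(v)$. In this proof $\sigma_j$ and $T_{j-1}$ are evaluated at $D^2z$ unless another argument is shown. We have $|\nabla f|^2,|\nabla z|^2\le4Ms$. Also $D^2z-sI=W(u)+W(v)\in\Gamma_{k+1}$, so \eqref{alg} gives $s^2\sigma_{j-1}\le j(j+1)\sigma_{j+1}$ for $1\le j\le k$. For such $j$ and $0\le\eta\in C_c^\infty(\Omega)$,
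\begin{align*}
j\int\eta f^2\sigma_j&=-\int T_{j-1}\nabla z\cdot\nabla(\eta f^2)\le C\int_{\supp\eta}|f|(1+s)\sigma_{j-1}\\
&\le C\Big(\int_{\supp\eta}f^2\sigma_{j-1}\Big)^{1/2}\Big(\int_{\supp\eta}(\sigma_{j-1}+\sigma_{j+1})\Big)^{1/2}.
\end{align*}
The last factor is bounded, by Lemma \ref{mass} applied to $z\in\tilde\Phi^{k+1}(\Omega)$. By induction on $j$, for every compact $K\subset\Omega$,
\[
\int_Kf^2\sigma_j\le C\|f\|_{L^2(\Omega)}^{2^{1-j}}\qquad(0\le j\le k).
\]
In \eqref{segment} we have $D^2(z-w_t)\in\Gamma_k$, so $\sigma_j(D^2w_t)\le\sigma_j$ by \eqref{garding}. By \eqref{Ebound}, the quantity to be estimated is then at most $C\int_{\supp\phi}|f|(\sigma_k+\sigma_{k-1})$. The Cauchy--Schwarz inequality, Lemma \ref{mass} and the bound $\|f\|_{L^2(\Omega)}\le M|\Omega|^{1/2}$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repair}]
Let $u^{(m)}\to u$ as in the statement; again a constant sequence is allowed. Fix $\phi\in C_c^\infty(\Omega)$ and domains with $\supp\phi\subset\Omega'\Subset\Omega''\Subset\Omega$. By Lemma \ref{bound}, $u$ and all $u^{(m)}$ are bounded by some $M$ on $\Omega''$, and $u^{(m)}\to u$ in $L^2(\Omega'')$. Hence, for each fixed small $\varepsilon$,
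\begin{equation}\label{C2}
u^{(m)}_\varepsilon\to u_\varepsilon\quad\text{in }C^2(\overline{\Omega'})\text{ as }m\to\infty .
\end{equation}
Let $F_\pm$ be given by Lemma \ref{mono} on $\Omega'$.

\emph{Step 1: existence.} By Lemma \ref{point}, $\Delta u\ge0$ in the sense of distributions. So $u_\varepsilon$ decreases as $\varepsilon\downarrow0$. By \eqref{oneside} the numbers $F_\pm(u_\varepsilon)$ decrease too, and they are bounded by Lemmas \ref{point} and \ref{mass}. Call their limits $\bar F_\pm(u)$. Then
\begin{equation}\label{def}
\int\phi\,d\mu_k[u]:=\lim_{\varepsilon\to0}\int\phi\,S_k(u_\varepsilon)=\tfrac12\big(\bar F_+(u)-\bar F_-(u)\big)
\end{equation}
exists. As in Section 4, this defines a Radon measure satisfying (i). The same applies to each $u^{(m)}$.

\emph{Step 2: case {\rm(a)}.} We have $\bar F_\pm(u^{(m)})\le F_\pm(u^{(m)}_\varepsilon)$. Let $m\to\infty$ using \eqref{C2}, and then let $\varepsilon\to0$. This gives
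\[
\limsup_{m\to\infty}\bar F_\pm(u^{(m)})\le\bar F_\pm(u).
\]
On the other hand, applying \eqref{oneside} to $u_\varepsilon$ and $u^{(m)}_\varepsilon$ and letting $\varepsilon\to0$ gives
\[
\bar F_\pm(u)\le\bar F_\pm(u^{(m)})+C\|(u-u^{(m)})^+\|_{L^\infty(\Omega'')} .
\]
So $\bar F_\pm(u^{(m)})\to\bar F_\pm(u)$, and \eqref{def} yields the weak convergence.

\emph{Step 3: case {\rm(b)}.} By Lemma \ref{convex}, $u^{(m)}_\varepsilon\in\tilde\Phi^{k+1}(\Omega')$. By \eqref{C2}, also $u_\varepsilon\in\tilde\Phi^{k+1}(\Omega')$. Apply Lemma \ref{next} to these two functions and let $\varepsilon\to0$:
\[
\Big|\int\phi\,d\mu_k[u^{(m)}]-\int\phi\,d\mu_k[u]\Big|\le C\|u^{(m)}-u\|_{L^2(\Omega')}^{2^{-k}}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

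\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.

\bibitem{CHY} S.-Y. A. Chang, Z.-C. Han and P. Yang, \emph{Classification of singular radial solutions to the $\sigma_k$ Yamabe equation on annular domains}, J. Differential Equations 216 (2005), 482--501.

\bibitem{CLN} S. S. Chern, H. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

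\bibitem{DWZ} Q. Dai, X.-J. Wang and B. Zhou, \emph{A potential theory for the $k$-curvature equation}, Adv. Math. 288 (2016), 791--824.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{Go} M. d. M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. 129 (2005), 551--572.

\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, \emph{On the $\sigma_k$-Nirenberg problem}, arXiv:2008.08437.

\bibitem{MW} X.-N. Ma and W. Wu, \emph{$\sigma_k$-Yamabe measure}, arXiv:2407.17736.

\bibitem{MY} L. Mazurowski and X. Yao, \emph{Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.

\bibitem{R} R. C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. 20 (1973), 373--383.

\bibitem{TW1} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. 10 (1997), 225--239.

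\bibitem{TW2} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999), 579--604.

\bibitem{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\end{thebibliography}

\end{document}
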